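\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathscr{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\rest}{{\restriction}}
\newcommand{\RK}{\leq_{\mathrm{RK}}}
\DeclareMathOperator{\Col}{Col}

\begin{document}

\title{On cuts in ultraproducts of linear orders and $D$-compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an ultrafilter $D$ on $\kappa$, let $\C(D)$ be the class of cofinalities of cuts in $D$-ultrapowers of sufficiently saturated dense linear orders. Golshani and Shelah proved that above $2^\kappa$ only symmetric pairs occur in $\C(D)$. We determine which sets of ultrafilters can share a given large symmetric pair. If $\theta>2^{2^\kappa}$ is regular and $|\alpha|^\kappa<\theta$ for all $\alpha<\theta$, then there is a locally compact space $X$ such that, for every $D$ on $\kappa$, $(\theta,\theta)\in\C(D)$ if and only if $X$ is not $D$-compact. Conversely, assuming large cardinals, any locally compact space can be forced to play this role, independently at different cardinals. In particular it is consistent that $\C(D)$ determines every weak $P$-point $D$ up to isomorphism.
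\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be an ultrafilter on an infinite cardinal $\kappa$. A pair $(\theta_1,\theta_2)$ of infinite regular cardinals belongs to $\C(D)$ when $J^\kappa/D$ has a cut of cofinality $(\theta_1,\theta_2)$, where $J$ is a $(\theta_1+\theta_2)^+$-saturated dense linear order. The choice of $J$ does not matter. We write $\C_{>\lambda}(D)$ for the class of those pairs in $\C(D)$ with $\theta_1+\theta_2>\lambda$.

Small cuts were studied by Malliaris and Shelah \cite{MS1,MS2} in connection with Keisler's order. Golshani and Shelah \cite{GS1} asked which pairs occur above $2^\kappa$. They showed that $\C(D)$ is a proper class in $L$, while a weakly compact $\theta>\kappa$ has $(\theta,\theta)\notin\C(D)$, and that strongly compact cardinals, or collapses of supercompact ones, bound $\C(D)$. In \cite{GS2} they proved in ZFC that, for uniform $D$, every pair in $\C_{>2^\kappa}(D)$ is symmetric. What remains of their problem is to describe, for regular $\theta>2^\kappa$, the set of those $D$ for which $(\theta,\theta)\in\C(D)$. The results just mentioned treat all uniform ultrafilters on $\kappa$ alike, and they leave open whether the answer can depend on $D$.

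In the first part of the paper (Sections 2 and 3) we show that this set always has a topological form. All spaces are Hausdorff. Following Bernstein \cite{Be}, a space is \emph{$D$-compact} if each $\kappa$-sequence in it has a $D$-limit. We call a regular cardinal $\theta$ \emph{$\kappa$-inaccessible} if $|\alpha|^\kappa<\theta$ for every $\alpha<\theta$.

\begin{theorem}\label{main1}
Assume $\theta>2^{2^\kappa}$ is $\kappa$-inaccessible. Then there is a locally compact space $X$ such that the following are equivalent for every ultrafilter $D$ on $\kappa$:

$(a)$ $(\theta,\theta)\in\C(D)$.

$(b)$ $X$ is not $D$-compact.
\end{theorem}

In the second part (Sections 4 and 5) we show that there is no further restriction.

\begin{theorem}\label{main2}
Assume $\lambda>\kappa$ is regular, $\theta>\lambda$ is weakly compact and $X$ is a locally compact space of size $<\lambda$. Then there is a generic extension, with no new sequences of length $<\lambda$, in which $\theta=\lambda^+$ and, for every ultrafilter $D$ on $\kappa$,
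\[
(\theta,\theta)\in\C(D)\iff X\text{ is not $D$-compact.}
\]
Starting from supercompact cardinals, spaces can be prescribed in this way at set many cardinals simultaneously, including consecutive ones.
\end{theorem}

The simultaneous version is stated precisely in Theorem \ref{many}. Together, the two theorems identify the provable implications between cuts of different ultrafilters at these cardinals: they are given by Comfort's pre-order (see \cite{GF}) restricted to locally compact spaces (Corollary \ref{order}). They also give the following. Here $\RK$ is the Rudin--Keisler order.

\begin{theorem}\label{main3}
$(a)$ Relative to a proper class of supercompact cardinals, it is consistent that for every weak $P$-point $D$ and every non-principal ultrafilter $E$ on $\omega$,
\[
\C_{>2^{\aleph_0}}(D)\subseteq\C_{>2^{\aleph_0}}(E)\iff D\RK E.
\]

$(b)$ Relative to infinitely many supercompact cardinals, it is consistent that for every $S\subseteq\omega$ there is an ultrafilter $D$ on $\omega$ with
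\[
\{n:(\aleph_{n+2},\aleph_{n+2})\in\C(D)\}=S,
\]
and there is also a regular ultrafilter on $\aleph_\omega$ with this property.

$(c)$ The existence of non-principal ultrafilters $D,E$ on $\omega$ with $\C_{>2^{\aleph_0}}(D)\neq\C_{>2^{\aleph_0}}(E)$ is equiconsistent with a weakly compact cardinal.
\end{theorem}

Theorem \ref{main1} does not cover every $\theta>2^\kappa$. Under GCH it omits exactly $\kappa^{++}$ and the successors of singular cardinals of cofinality at most $\kappa$. We do not know whether it holds at these cardinals.

Our proofs use Laver's notion of an ascent path, in its version for filters. Brodsky and Rinot \cite{BR} used such paths to control several reduced powers of one Souslin tree; for $\C(D)$ one has to control all trees at once. The plan of adding an object whose threading restores a large cardinal property is due to Kunen \cite{K1}, and was applied to indexed squares in \cite{HL}. Lemmas \ref{preserve} and \ref{collapse} are variants of arguments found in \cite{GS1,LH,Lu}. The new ingredients are the construction of the space in Section 3 and the analysis of intermediate models in Lemma \ref{key}.

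Section 2 translates cuts into paths through trees, and Section 3 proves Theorem \ref{main1}. Theorem \ref{main2} is proved in Section 4, which does not depend on Section 3. Section 5 contains the applications.

\section{On the notion of a thread}

Ultrafilters may be principal. A forcing is $\lambda$-closed if decreasing sequences of length $<\lambda$ have lower bounds. Throughout, $\theta$ is regular and larger than $\kappa$. Trees have height $\theta$, their levels may have any size, and $T_\alpha$ is the $\alpha$-th level of $T$.

\begin{definition}
\begin{enumerate}
\item[(a)] Let $\F$ be a filter on a set $I$. An \emph{$\F$-path} in $T$ is a sequence $\bar f=\langle f_\alpha:\alpha<\theta\rangle$ of functions $f_\alpha:I\to T_\alpha$ such that $\{x:f_\alpha(x)<_Tf_\beta(x)\}\in\F$ whenever $\alpha<\beta$.
\item[(b)] Let $D$ be an ultrafilter on $\kappa$. A \emph{thread} for a $D$-path $\bar f$ is a sequence $\langle b_i:i<\kappa\rangle$ of downward closed chains in $T$ such that, for each $\alpha<\theta$, we have $f_\alpha(i)\in b_i$ for $D$-most $i$. A path with no thread is \emph{threadless}.
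\item[(c)] For an ultrafilter $\U$ on $I$, let $T^{\U}$ be the tree whose $\alpha$-th level is ${}^I(T_\alpha)/\U$, ordered modulo $\U$. The class of $f$ is written $[f]_{\U}$.
\end{enumerate}
\end{definition}

We also allow $f_\alpha(i)$ to lie in a tree depending on $i$, by passing to a disjoint union. The downward closure of a $D$-path has size $\theta$, so when convenient we may assume that the underlying set of $T$ is $\theta$.

\begin{lemma}\label{unique}
Assume $\theta>2^\kappa$. If $\langle b_i\rangle$ and $\langle b'_i\rangle$ are threads for the same $D$-path, then $b_i=b'_i$ for $D$-most $i$.
\end{lemma}

\begin{proof}
The sets $A_\alpha=\{i:f_\alpha(i)\in b_i\cap b_i'\}$ are in $D$, and one set $A$ occurs as $A_\alpha$ for unboundedly many $\alpha$. For $i\in A$, both $b_i$ and $b'_i$ are the downward closure of $\{f_\alpha(i):A_\alpha=A\}$.
\end{proof}

\begin{lemma}\label{translate}
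Assume $D$ is an ultrafilter on $\kappa$.

$(a)$ If there is a threadless $D$-path, then $(\theta,\theta)\in\C(D)$.

$(b)$ If $\theta$ is $\kappa$-inaccessible, the converse holds.
\end{lemma}

\begin{proof}
$(a)$ Let $\bar f$ be a threadless $D$-path in $T$. Order the symbols $t^-,t^+$, for $t\in T$, linearly so that $t^-<t^+$, so that $s<_Tt$ implies $s^-<t^-<t^+<s^+$, and so that incomparable nodes give disjoint intervals. This can be done for finite subsets of $T$, hence for $T$ by compactness. Extend this order to a $\theta^+$-saturated dense linear order $J$.

In $J^\kappa/D$ the sequence $\langle f_\alpha^-/D\rangle$ increases and lies below the decreasing sequence $\langle f_\alpha^+/D\rangle$. If some $x/D$ were between them, the sets $b_i=\{t:t^-<x(i)<t^+\}$ would form a thread. So the two sequences determine a cut of cofinality $(\theta,\theta)$.

$(b)$ Let $J$ be a $\theta^+$-saturated dense linear order. Let $\langle u_\beta/D:\beta<\theta\rangle$, increasing, and $\langle v_\beta/D:\beta<\theta\rangle$, decreasing, witness a cut of cofinality $(\theta,\theta)$ in $J^\kappa/D$. Put
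\[
Y_\alpha=\{u_\beta(i),v_\beta(i):\beta<\alpha,\ i<\kappa\}.
\]
Let $T_\alpha$ consist of the pairs $(\alpha,L)$ with $L$ an initial segment of $Y_\alpha$. For $\alpha<\alpha'$, let $(\alpha,L)<_T(\alpha',L')$ if $L=L'\cap Y_\alpha$.

Each element of $J^\kappa/D$ lies outside $[u_\beta/D,v_\beta/D]$ for all large $\beta$. As $|Y_\alpha|^\kappa<\theta$, there is $\beta(\alpha)<\theta$ such that the interval with index $\beta(\alpha)$ misses $Y_\alpha^\kappa/D$. Hence $[u_{\beta(\alpha)}(i),v_{\beta(\alpha)}(i)]\cap Y_\alpha=\emptyset$ for $D$-most $i$. Set $f_\alpha(i)=(\alpha,\{y\in Y_\alpha:y<u_{\beta(\alpha)}(i)\})$. Then for every $\gamma\geq\beta(\alpha)$,
\[
f_\alpha(i)=(\alpha,\{y\in Y_\alpha:y<u_\gamma(i)\})\quad\text{for $D$-most $i$.}\tag{$*$}
\]
It follows that $\bar f$ is a $D$-path.

Suppose $\langle b_i\rangle$ is a thread for it. Let $L_i$ be the union of the sets $L$, and $R_i$ the union of the sets $Y_\alpha\setminus L$, over all $(\alpha,L)\in b_i$. Then $L_i<R_i$, and both have size at most $\theta$. By saturation choose $x(i)$ strictly between them whenever both are non-empty. Given $\beta$, apply $(*)$ with $\alpha=\beta+1$ and a large $\gamma$. For $D$-most $i$ we get $u_\beta(i)\in L_i$ and $v_\beta(i)\in R_i$. Thus $x/D$ fills the cut, a contradiction.
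\end{proof}

In the next lemma the forcing is allowed to collapse $\theta$.

\begin{lemma}\label{preserve}
Assume $D$ is an ultrafilter on $\kappa$. A threadless $D$-path remains threadless in any $\kappa^+$-closed forcing extension.
\end{lemma}

\begin{proof}
Suppose $p$ forces that $\langle\dot b_i:i<\kappa\rangle$ is a thread for $\bar f$. Say that $q$ \emph{settles} $i$ if any two nodes forced into $\dot b_i$ by extensions of $q$ are comparable. By closure there is $q\leq p$ such that for each $i<\kappa$:
\begin{enumerate}
\item $q$ forces that $\dot b_i$ meets every level, or else $q$ forces that it misses some specified level $\gamma_i<\theta$;
\item $q$ settles $i$, or else no extension of $q$ does.
\end{enumerate}
Let $B$ be the set of $i$ satisfying the first alternative of (1). Considering an $\alpha$ above all the $\gamma_i$, we see that $B\in D$. Let $B'$ be the set of $i\in B$ which $q$ does not settle.

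Suppose $B'\notin D$. For $i\in B\setminus B'$ let $b_i$ be the set of nodes forced into $\dot b_i$ by some extension of $q$, and let $b_i=\emptyset$ for other $i$. For each $\alpha$, some extension of $q$ decides the set $\{i:f_\alpha(i)\in\dot b_i\}\in D$. So $\langle b_i\rangle$ is a thread in the ground model, which is impossible.

Hence $B'\in D$. Let $q',q''\leq q$ and $i\in B'$. Two extensions of $q'$ force incomparable nodes into $\dot b_i$. Some extension of $q''$ forces into $\dot b_i$ a node of higher level than both, and that node is incomparable with one of them. Treating each $i\in B'$ in turn, we obtain $q',q''\leq q$ and incomparable nodes $t_i',t_i''$, for $i\in B'$, such that $q'$ forces $t'_i\in\dot b_i$ and $q''$ forces $t''_i\in\dot b_i$.

Take $\alpha<\theta$ above the levels of all these nodes. Extend $q'$ and $q''$ to decide $\{i:f_\alpha(i)\in\dot b_i\}$ to be $A'$ and $A''$ respectively. For $i\in A'\cap A''\cap B'$, the node $f_\alpha(i)$ lies above both $t'_i$ and $t''_i$, a contradiction.
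\end{proof}

\section{A topological characterization of $\C(D)$}

This section proves Theorem \ref{main1}. We write $\beta I$ for the space of ultrafilters on $I$, and identify points of $I$ with principal ultrafilters. If $E$ is an ultrafilter on $\kappa$, the $E$-limit of a sequence in $\beta I$ is
\[
{\lim}_E\,\U_i=\{A\subseteq I:A\in\U_i\text{ for $E$-most }i\}.
\]
A subspace of $\beta I$ is $E$-compact exactly when it is closed under these limits.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\mathcal D$ be the set of ultrafilters $D$ on $\kappa$ with $(\theta,\theta)\in\C(D)$. If it is empty, let $X$ be a single point. Otherwise use Lemma \ref{translate} to choose a threadless $D$-path $\bar f^D$ for each $D\in\mathcal D$, all in one tree $T$. Put $I=\mathcal D\times\kappa$ and $f_\alpha(D,i)=f^D_\alpha(i)$. For $\alpha<\beta<\theta$ let
\[
c(\alpha,\beta)=\{x\in I:f_\alpha(x)<_Tf_\beta(x)\}.
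\]

Let $Z$ be the set of $\U\in\beta I$ having a member of size at most $\kappa$. Then $Z$ is open, $|Z|\leq2^{2^\kappa}$, and $Z$ is $E$-compact for every ultrafilter $E$ on $\kappa$. For $H\subseteq\theta$ define a relatively closed subset of $Z$ by
\[
K_H=\{\U\in Z:c(\alpha,\beta)\in\U\text{ for all }\alpha<\beta\text{ in }H\}.
\]

For a large regular $\chi$, choose $N\prec H(\chi)$ of size $2^{2^\kappa}$ which is closed under $2^\kappa$-sequences, contains the objects above, and includes $Z\cup\beta\kappa\cup\kappa$. Let $\delta=\sup(N\cap\theta)$. Then $\delta<\theta$, and every $H\subseteq\theta$ with $\delta\in H\in N$ is unbounded in $\theta$. Define
\[
K=\bigcup\{K_H:H\subseteq\theta,\ \delta\in H\in N\},\qquad X=Z\setminus K.
\]

\begin{claim}\label{local}
If $I_0\subseteq I$ has size at most $\kappa$, then there is $H\subseteq\theta$ with $\delta\in H\in N$ such that every $\U\in K$ containing $I_0$ belongs to $K_H$.
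\end{claim}

\begin{proof}
For each $Y\subseteq I_0$ which belongs to some member of $K$, pick $H_Y\in N$ such that $\delta\in H_Y$ and $Y$ belongs to some member of $K_{H_Y}$. Let $H$ be the intersection of $\theta$ with these sets. There are at most $2^\kappa$ of them, so $\delta\in H\in N$.

Suppose $I_0\in\U\in K$ and $c(\alpha,\beta)\notin\U$ for some $\alpha<\beta$ in $H$. Then $Y=I_0\setminus c(\alpha,\beta)$ is in $\U$, so it belongs to a member of $K_{H_Y}$. That member also contains $c(\alpha,\beta)$, which is absurd.
\end{proof}

The clopen sets $\{\U:I_0\in\U\}$ cover $Z$, and by the claim $K$ meets each of them in a closed set. So $X$ is open in $\beta I$, and therefore locally compact.

\begin{claim}
If $E\in\mathcal D$, then $X$ is not $E$-compact.
\end{claim}

\begin{proof}
Apply Claim \ref{local} to $I_0=\{E\}\times\kappa$ to get $H$, and let $A=\{i:(E,i)\in K\}$. For $i\in A$ the set $\{f^E_\alpha(i):\alpha\in H\}$ is a chain. If $A$ were in $E$, then, as $H$ is unbounded, the downward closures of these chains would give a thread for $\bar f^E$. Hence $(E,i)\in X$ for $E$-most $i$.

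The $E$-limit of the points $(E,i)$ contains every $c(\alpha,\beta)$, because $\bar f^E$ is an $E$-path. So it lies in $K_\theta\subseteq K$, and not in $X$.
\end{proof}

\begin{claim}
If $E$ is an ultrafilter on $\kappa$ and $E\notin\mathcal D$, then $X$ is $E$-compact.
\end{claim}

\begin{proof}
Suppose $\U_i\in X$ for $i<\kappa$, but $\U=\lim_E\U_i$ is not in $X$. Since $\U\in Z$, we have $\U\in K_H$ for some $H$ with $\delta\in H\in N$. For $\alpha<\theta$ let $\alpha^*=\min(H\setminus\alpha)$, and let $h_\alpha(i)$ be the node of $T^{\U_i}$ at level $\alpha$ which lies at or below $[f_{\alpha^*}]_{\U_i}$. For $\alpha<\beta$ in $H$ we have $c(\alpha,\beta)\in\U_i$ for $E$-most $i$. So $\bar h$ is an $E$-path.

By Lemma \ref{translate}$(a)$, $\bar h$ has a thread. The parameters $E$, $H$ and $\langle\U_i\rangle$ are in $N$, so there is a thread $\langle b_i\rangle\in N$. Choose $i$ with $h_\delta(i)\in b_i$, and let
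\[
H'=\{\alpha\in H:[f_\alpha]_{\U_i}\in b_i\}.
\]
Then $\delta\in H'\in N$. As $b_i$ is a chain, $\U_i\in K_{H'}\subseteq K$. This contradicts $\U_i\in X$.
\end{proof}

The last two claims prove the theorem.
\end{proof}

\section{Every locally compact space occurs}

It is convenient to present spaces by filters. For a filter $\F$ on $I$, possibly improper, put
\[
X_\F=\{\U\in\beta I:\F\nsubseteq\U\}.
\]
These are exactly the open subsets of $\beta I$. We prove the following.

\begin{theorem}\label{many}
Assume $\lambda>\kappa$ is regular, and $\langle\theta_\xi:\xi<\eta\rangle$ is a sequence of supercompact cardinals, each larger than $\lambda$ and than the supremum of its predecessors. For $\xi<\eta$ let $\F_\xi$ be a filter on a set $I_\xi$ of size $<\lambda$. Then there is a generic extension, with no new sequences of length $<\lambda$, in which:
\begin{enumerate}
\item[(a)] $\theta_0=\lambda^+$, $\theta_{\xi+1}=\theta_\xi^+$, and each $\theta_\xi$ is $\kappa$-inaccessible;
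\item[(b)] for every $\xi<\eta$ and every ultrafilter $E$ on $\kappa$, $(\theta_\xi,\theta_\xi)\in\C(E)$ if and only if $X_{\F_\xi}$ is not $E$-compact.
\end{enumerate}
If $\eta=1$, it suffices that $\theta_0$ be weakly compact.
\end{theorem}

We first derive Theorem \ref{main2} from it.

\begin{proof}[Proof of Theorem \ref{main2} from Theorem \ref{many}]
Let $I=X$, and let $\F$ be generated by the complements of compact sets. The extension adds no $|X|$-sequences, so it does not change the open or the compact subsets of $X$. By local compactness, $X_\F$ consists of the ultrafilters which converge in $X$.

If $\U_i$ converges to $x_i$ and $x$ is the $E$-limit of $\langle x_i\rangle$, then $\lim_E\U_i$ converges to $x$. So $X_\F$ is $E$-compact whenever $X$ is. The converse follows by considering principal ultrafilters.
\end{proof}

We begin with a situation in which there are no threadless paths.

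\begin{lemma}\label{collapse}
Assume $\kappa<\lambda<\theta$, where $\lambda$ is regular. Let $G$ be generic for $\Col(\lambda,{<}\theta)$, let $\mathbb Q\in V[G]$ be $\theta$-directed closed, and let $H$ be $\mathbb Q$-generic over $V[G]$. Suppose that either $\theta$ is supercompact in $V$, or $\theta$ is weakly compact in $V$ and $|\mathbb Q|\leq\theta$. Then in $V[G][H]$, for every ultrafilter $E$ on $\kappa$, every $E$-path has a thread.
\end{lemma}

\begin{proof}
We use the standard lifting and absorption facts from \cite{Cu}. Let $\bar f\in V[G][H]$ be an $E$-path in a tree $T$ on $\theta$. In $V$ choose an elementary embedding $j:M\to N$ with critical point $\theta$, as follows.
\begin{itemize}
\item In the supercompact case, $M=V$. For some $\nu$ at least $\theta$ and at least the hereditary size of a name for $\mathbb Q$, we have $j(\theta)>\nu$ and ${}^\nu N\subseteq N$.
\item In the weakly compact case, assume $\mathbb Q\subseteq\theta$. Then $M$ and $N$ are transitive models of ZFC without power set, of size $\theta$ and closed under $<\theta$-sequences. We require that $M$ contain $V_\theta$ and names for $\mathbb Q,E,T,\bar f$, and that $M,j\in N$.
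\end{itemize}

In $N[G]$ the forcing $\mathbb Q$ is $\lambda$-closed and has size $<j(\theta)$. Hence $\mathbb L=\Col(\lambda,[\theta,j(\theta)))$ is equivalent there to $\mathbb Q\times\mathbb L$. After forcing with $\mathbb L$ over $V[G][H]$, we therefore have an $N$-generic $G'\supseteq G$ for $\Col(\lambda,{<}j(\theta))$ with $H\in N[G']$. Lift $j$ to $M[G]\to N[G']$.

In $N[G']$, the set $j[H]$ is a directed subset of $j(\mathbb Q)$ of size $<j(\theta)$. Force with $j(\mathbb Q)$ below a lower bound for it, and lift $j$ to $M[G][H]$. Since $N[G']$ is closed under $<\lambda$-sequences, the two steps form a $\lambda$-closed forcing over $V[G][H]$.

In $M[G][H]$ we have $|E|\leq\lambda$, so $j(E)=E$. Set
\[
b_i=\{t\in T:j(t)<_{j(T)}j(\bar f)_\theta(i)\}.
\]
This is a downward closed chain in $T$. For $\alpha<\theta$ we have $j(\bar f)_\alpha(i)=j(f_\alpha(i))$, so $f_\alpha(i)\in b_i$ for $E$-most $i$. Thus $\bar f$ has a thread in a $\lambda$-closed extension of $V[G][H]$. By Lemma \ref{preserve} it has one in $V[G][H]$.
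\end{proof}

Now let $\F$ be a proper filter on $I$. A function $t:A\to{}^\alpha2$, with $A\subseteq I$ and $\alpha<\theta$, is said to have \emph{length} $\alpha$. Such functions are ordered by pointwise extension.

\begin{definition}
Let $\bar f$ be an $\F$-path in the tree ${}^{<\theta}2$.
\begin{enumerate}
\item[(a)] For $A\in\F$, let $\mathbb T_A$ consist of all $t:A\to{}^\alpha2$, for $\alpha<\theta$, such that $\{x\in A:t(x)=f_\alpha(x)\}\in\F$.
\item[(b)] For $Y\subseteq I$, let $\mathbb A_Y$ consist of all $t:Y\to{}^\alpha2$, for $\alpha<\theta$.
\end{enumerate}
\end{definition}

A condition in $\mathbb T_A$ of length $\alpha$ extends to any greater length $\beta$: append $f_\beta(x)\rest[\alpha,\beta)$ at each $x$. So we can identify a generic filter for $\mathbb T_I$ with a function $g:I\to{}^\theta2$. We write $g_A$ for its restriction to $A$, and $g^\alpha$ for the function $x\mapsto g(x)\rest\alpha$, which is a condition.

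For $A\in\F$, whether $t$ belongs to $\mathbb T_I$ depends only on $t\rest A$. Consequently, if $Y_1,\dots,Y_k$ partition $I\setminus A$, restriction gives a dense embedding
\[
\mathbb T_I\longrightarrow\mathbb T_A\times\mathbb A_{Y_1}\times\dots\times\mathbb A_{Y_k}.\tag{$**$}
\]

\begin{lemma}\label{key}
Let $W$ be a model of ZFC in which $\theta$ is regular, $2^\kappa+2^{|I|}<\theta$, and $\bar f$ is an $\F$-path in ${}^{<\theta}2$. Assume that over $W$:
\begin{enumerate}
\item[(i)] $\mathbb T_I$ adds no sequences of length $<\theta$;
\item[(ii)] for each $A\in\F$, $\mathbb T_A$ forces that every path for an ultrafilter on $\kappa$ has a thread.
\end{enumerate}
Then the following are equivalent in $W$, for every ultrafilter $E$ on $\kappa$:

$(a)$ There is a threadless $E$-path.

$(b)$ $X_\F$ is not $E$-compact.
\end{lemma}

\begin{proof}
Let $g$ be $\mathbb T_I$-generic over $W$. By (i), Lemma \ref{unique} is available in $W[g]$.

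First assume $(b)$, and take $\U_i\in X_\F$ with $\F\subseteq\lim_E\U_i$. Then $h_\alpha(i)=[f_\alpha]_{\U_i}$ defines an $E$-path in the trees $({}^{<\theta}2)^{\U_i}$. In $W[g]$ it has the thread
\[
b_i=\{[g^\alpha]_{\U_i}:\alpha<\theta\}.
\]
If it had a thread in $W$, then some $b_i$ would be in $W$ by Lemma \ref{unique}.

Fix $i$, and choose $Y\in\U_i$ with $I\setminus Y\in\F$. Then $b_i$ is determined by $g_Y$, which is $\mathbb A_Y$-generic over $W$ by $(**)$. A condition in $\mathbb A_Y$ can be extended by appending $0$ everywhere, or by appending $1$ everywhere. The two extensions give different nodes on the same level, and a chain in $W$ contains at most one of them. By density $b_i\notin W$. This proves $(a)$.

Conversely, let $\bar h\in W$ be a threadless $E$-path in a tree $T$. By (ii) it has a thread $\langle b_i\rangle$ in $W[g]$. Define
\[
\F_i=\{A\in\F:b_i\in W[g_A]\}.
\]
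By (i) the sequence $\langle\F_i:i<\kappa\rangle$ is in $W$.

\begin{claim}\label{filters}
Each $\F_i$ is a filter, and each $A\in\F$ belongs to $\F_i$ for $E$-most $i$.
\end{claim}

\begin{proof}
Clearly $I\in\F_i$ and $\F_i$ is upward closed. Let $A,B\in\F_i$. By $(**)$, $g_{A\setminus B}$ and $g_{B\setminus A}$ are mutually generic over $W[g_{A\cap B}]$. So a subset of $T$ lying in both $W[g_A]$ and $W[g_B]$ lies in $W[g_{A\cap B}]$. Thus $A\cap B\in\F_i$.

If $A\in\F$, then by (ii) $\bar h$ has a thread in $W[g_A]$. By Lemma \ref{unique} its $i$-th term is $b_i$ for $E$-most $i$.
\end{proof}

\begin{claim}\label{meet}
If $\F_i=\F$, then $b_i\in W$.
\end{claim}

\begin{proof}
For each $A\in\F$ choose a $\mathbb T_A$-name $\dot b_A$ whose value is $b_i$. As $|\F|<\theta$, this family of names is in $W$. Some condition $t_0$ in the generic filter forces that all of them have the same value.

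Let $t,t'\leq t_0$ have the same length $\alpha$. Both agree with $f_\alpha$ modulo $\F$, so $t\rest A=t'\rest A$ for some $A\in\F$. By $(**)$, whether a condition forces $s\in\dot b_A$ depends only on its restriction to $A$. So $t$ and $t'$ force the same nodes $s$ into $\dot b_I$.

Any two extensions of $t_0$ can be extended to a common length. Hence $t_0$ decides ``$s\in\dot b_I$'' for every $s\in T$, and $b_i\in W$.
\end{proof}

Suppose $\F_i=\F$ for $E$-most $i$. By Claim \ref{meet} and (i), the sequence of the corresponding $b_i$ is in $W$, and it gives a thread for $\bar h$ there. So in fact $\F_i\subsetneq\F$ for $E$-most $i$. Working in $W$, for each such $i$ take $A_i\in\F\setminus\F_i$ and an ultrafilter $\U_i\supseteq\F_i\cup\{I\setminus A_i\}$. Then $\U_i\in X_\F$, while $\F\subseteq\lim_E\U_i$ by Claim \ref{filters}. This proves $(b)$.
\end{proof}

It remains to add a path satisfying the hypotheses of Lemma \ref{key}.

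\begin{definition}
$\mathbb S(\theta,\F)$ consists of the sequences $s=\langle f_\alpha:\alpha\leq\gamma\rangle$, with $\gamma<\theta$ and $f_\alpha:I\to{}^\alpha2$, such that $\{x:f_\alpha(x)\subseteq f_\beta(x)\}\in\F$ for $\alpha<\beta\leq\gamma$. It is ordered by end-extension.
\end{definition}

This forcing adds an $\F$-path $\bar f$ in ${}^{<\theta}2$.

\begin{lemma}\label{closed}
$\mathbb S(\theta,\F)$ is $\theta$-strategically closed. For $A\in\F$, the iteration $\mathbb S(\theta,\F)*\dot{\mathbb T}_A$ has a $\theta$-directed closed dense subset $\mathbb Q_A$. If $\theta^{<\theta}=\theta>|I|$, then $|\mathbb Q_A|\leq\theta$.
\end{lemma}

\begin{proof}
Let $\mathbb Q_A$ consist of the pairs $(s,t)$ such that $s=\langle f_\alpha:\alpha\leq\gamma\rangle$ is a condition and $t:A\to{}^\gamma2$ agrees with $f_\gamma$ on a set in $\F$. Two such pairs with a common extension are comparable, so directed subsets are chains.

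Consider a chain of size $<\theta$ with no strongest element, and let $\delta$ be the supremum of its lengths. Let $t$ be the pointwise union of its second coordinates. Let $f_\delta$ equal $t$ on $A$ and be the zero sequence elsewhere. Placing $f_\delta$ on top of the union of the first coordinates, and pairing the result with $t$, gives a lower bound. So $\mathbb Q_A$ is $\theta$-directed closed.

If $(s,t)\in\mathbb Q_A$ and $s'\leq s$, then $(s',t')\leq(s,t)$ for some $t'$. The second player therefore wins the closure game on $\mathbb S(\theta,\F)$ by attaching such functions $t$ to her moves. In particular $\mathbb S(\theta,\F)$ adds no sequences of length $<\theta$, and the density of $\mathbb Q_A$ follows. The bound on its size is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Define a full support iteration $\langle\mathbb P_\xi:\xi\leq\eta\rangle$ whose $\xi$-th step is
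\[
\Col(\lambda_\xi,{<}\theta_\xi)*\dot{\mathbb S}(\theta_\xi,\F_\xi).
\]
The second factor is omitted if $\F_\xi$ is improper. Here $\lambda_0=\lambda$ and $\lambda_{\xi+1}=\theta_\xi$. For limit $\xi$, $\lambda_\xi$ is a regular cardinal below $\theta_\xi$ which exceeds $|\mathbb P_\xi|$ and the earlier $\theta_\zeta$. The iteration is $\lambda$-strategically closed.

Fix $\xi$, and write $\theta,\F,I$ for $\theta_\xi,\F_\xi,I_\xi$. Let $V'$ be the extension by $\mathbb P_\xi$. As $|\mathbb P_\xi|<\theta$, the cardinal $\theta$ keeps its large cardinal property in $V'$. Let $G$ be the generic for $\Col(\lambda_\xi,{<}\theta)$. In $V'[G]$ we have $\theta=\lambda_\xi^+$, $\lambda_\xi^{<\lambda_\xi}=\lambda_\xi$ and $\theta^{<\theta}=\theta$. So $\theta$ is $\kappa$-inaccessible and $2^{|I|}<\theta$. The remaining forcing adds no sequences of length $<\theta$, and $(a)$ follows.

Let $\mathbb R=\Col(\theta,{<}\theta_{\xi+1})$, or let $\mathbb R$ be trivial if $\xi+1=\eta$. It is the same whether computed before or after $\mathbb S(\theta,\F)$. Let $W$ be the extension of $V'[G]$ by $\mathbb S(\theta,\F)\times\mathbb R$. The rest of the iteration is trivial or $\theta^+$-strategically closed, so it adds no $\theta$-sequences to $W$. By Lemma \ref{translate} it suffices to show, in $W$, that there is a threadless $E$-path exactly when $X_\F$ is not $E$-compact.

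If $\F$ is improper, then $X_\F$ is compact, and Lemma \ref{collapse} with $\mathbb Q=\mathbb R$ shows that there are no threadless paths.

Otherwise let $A\in\F$. Every $\mathbb T_A$-extension of $W$ is an extension of $V'[G]$ by $\mathbb Q_A\times\mathbb R$, which is $\theta$-directed closed by Lemma \ref{closed}. This gives hypothesis (i) of Lemma \ref{key}, and Lemma \ref{collapse} gives (ii). When $\eta=1$ this forcing has size at most $\theta$, so weak compactness is enough. Lemma \ref{key} now yields $(b)$.
\end{proof}

\section{$\C(D)$ can determine $D$}

In this section we prove Theorem \ref{main3}. We first describe the implications between cuts of different ultrafilters. For ultrafilters $D,E$ on $\kappa$, write $D\preccurlyeq E$ if every $E$-compact locally compact space is $D$-compact. Let $\Sigma(D)$ be the class of $\kappa$-inaccessible $\theta>2^{2^\kappa}$ with $(\theta,\theta)\in\C(D)$.

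\begin{corollary}\label{order}
$(a)$ If $D\preccurlyeq E$, then $\Sigma(D)\subseteq\Sigma(E)$.

$(b)$ Assume there is a proper class of supercompact cardinals. Then in a generic extension with no new subsets of $2^{2^\kappa}$, for all ultrafilters $D,E$ on $\kappa$,
\[
\Sigma(D)\subseteq\Sigma(E)\iff D\preccurlyeq E.
\]
\end{corollary}

\begin{proof}
$(a)$ is immediate from Theorem \ref{main1}. For $(b)$, apply Theorem \ref{many} with $\lambda=(2^{2^\kappa})^+$, letting $\langle\F_\xi\rangle$ list all filters on $\kappa$.

Work in the extension. Suppose $X$ is locally compact and $E$-compact, and that $\langle x_i:i<\kappa\rangle$ has no $D$-limit in $X$. The set of $\U\in\beta\kappa$ along which this sequence converges is open, so it is $X_{\F_\xi}$ for some $\xi$. It is $E$-compact. It is not $D$-compact, since it includes $\kappa$ and omits $D$. Thus $\theta_\xi\in\Sigma(D)\setminus\Sigma(E)$.
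\end{proof}

A \emph{weak $P$-point} is a non-principal ultrafilter on $\omega$ which is not in the closure of countably many other non-principal ultrafilters. They exist in ZFC \cite{K2}, and every selective ultrafilter is one. Part $(a)$ of the next lemma is well known.

\begin{lemma}\label{rk}
$(a)$ Assume $D$ is a weak $P$-point and $E$ is an ultrafilter on $\omega$. Then $X_D=\beta\omega\setminus\{D\}$ is $E$-compact if and only if $D\not\RK E$.

$(b)$ Assume $D\RK E$ are ultrafilters on $\kappa$ and $\theta>2^\kappa$. If $(\theta,\theta)\in\C(D)$, then $(\theta,\theta)\in\C(E)$.
\end{lemma}

\begin{proof}
$(a)$ The relation $D\RK E$ says that $D$ is an $E$-limit of principal ultrafilters. Conversely, if $D=\lim_E\U_n$ and each $\U_n\neq D$, then $\U_n$ is principal for $E$-most $n$, since $D$ is a weak $P$-point.

$(b)$ Let $D$ be the image of $E$ under $\pi:\kappa\to\kappa$. Let $\langle u_\alpha,v_\alpha:\alpha<\theta\rangle$ witness a $(\theta,\theta)$-cut in $J^\kappa/D$, where $J$ is $\theta^+$-saturated. Suppose $y/E$ lies between the $u_\alpha\circ\pi/E$ and the $v_\alpha\circ\pi/E$. As $\theta>2^\kappa$, there are $B\in E$ and an unbounded $H\subseteq\theta$ such that $u_\alpha(\pi(k))<y(k)<v_\alpha(\pi(k))$ for $\alpha\in H$ and $k\in B$. For $i\in\pi[B]$ put $x(i)=y(k)$, for some $k\in B$ with $\pi(k)=i$. Then $x/D$ fills the original cut, a contradiction.
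\end{proof}

For the lower bound in Theorem \ref{main3}$(c)$ we use \cite[Theorem 1.1]{LL}. It says that if $\tau<\theta$ are infinite regular cardinals and $\square(\theta)$ holds, then some $\theta$-Aronszajn tree has an $\F$-path, where $\F$ is the co-bounded filter on $\tau$.

\begin{lemma}\label{square}
Assume $D$ is a non-principal ultrafilter on $\kappa<\theta$ and $\square(\theta)$ holds. Then $(\theta,\theta)\in\C(D)$.
\end{lemma}

\begin{proof}
Let $\tau$ be least such that $\kappa$ is the union of $\tau$ sets outside $D$. Then $\tau\leq\kappa$ is regular, and there is $\pi:\kappa\to\tau$ with $\{i:\pi(i)\geq\nu\}\in D$ for all $\nu<\tau$. Let $\bar f$ be given by the result just quoted. Then $\langle f_\alpha\circ\pi:\alpha<\theta\rangle$ is a $D$-path. Since $\theta>\kappa$, one term of any thread for it would be a cofinal branch. So it is threadless, and Lemma \ref{translate}$(a)$ applies.
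\end{proof}

In $L$ the principle $\square(\theta)$ holds for every regular uncountable $\theta$ which is not weakly compact \cite{Je}. Combining the lemma with \cite[Theorem 2.8]{GS1}, we see that in $L$, for non-principal $D$ on $\kappa$ and regular $\theta>\kappa$, we have $(\theta,\theta)\in\C(D)$ exactly when $\theta$ is not weakly compact.

\begin{proof}[Proof of Theorem \ref{main3}]
By \cite[Theorem 1.2]{GS2}, for a non-principal $D$ on $\omega$ all pairs in $\C_{>2^{\aleph_0}}(D)$ are symmetric.

$(a)$ Take the model of Corollary \ref{order}$(b)$ for $\kappa=\omega$. If $D\RK E$, the inclusion follows from Lemma \ref{rk}$(b)$. If not, then $X_D$ is $E$-compact but not $D$-compact by Lemma \ref{rk}$(a)$. So $\Sigma(D)\nsubseteq\Sigma(E)$.

$(b)$ After a small forcing we may assume CH. Choose pairwise non-isomorphic selective ultrafilters $D_*$ and $D_n$, for $n<\omega$. They are pairwise Rudin--Keisler incomparable. Apply Theorem \ref{many} with $\kappa=\omega$, $\lambda=\aleph_1$ and $\F_n=D_n$. No countable sequences are added, so these remain incomparable selective ultrafilters. In the extension, for every $E$ on $\omega$,
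\[
(\aleph_{n+2},\aleph_{n+2})\in\C(E)\iff X_{D_n}\text{ is not $E$-compact}\iff D_n\RK E.
\]

Given $S\subseteq\omega$, let $P_k$ be the Fubini product of the $D_n$ with $n\in S\cap k$; it is principal if there are no such $n$. Let $D$ be the sum of the $P_k$ along $D_*$, transferred to $\omega$. If $n\in S$, projection to the coordinate $n$ shows that $D_n\RK D$. If $n\notin S$, then $X_{D_n}$ is closed under limits along $D_*$ and along each $D_m$ with $m\in S$. A $D$-limit is an iteration of such limits, so $X_{D_n}$ is $D$-compact. Thus $D$ is as required.

Finally, let $U$ be an $\aleph_{\omega+1}$-good regular ultrafilter on $\aleph_\omega$, and let $J$ be an $\aleph_{\omega+1}$-saturated dense linear order. The Fubini product $D\otimes U$ is regular, and its ultrapower of $J$ is $(J^{\aleph_\omega}/U)^\omega/D$. Since $J^{\aleph_\omega}/U$ is $\aleph_{\omega+1}$-saturated \cite[Section 6.1]{CK}, the classes $\C(D\otimes U)$ and $\C(D)$ have the same pairs below $\aleph_\omega$.

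$(c)$ From a weakly compact cardinal, argue as in $(b)$ with $\eta=1$. This gives CH and $(\aleph_2,\aleph_2)\in\C(D_0)\setminus\C(D_*)$. Conversely, suppose $(\theta,\theta)\in\C(D)\setminus\C(E)$, where $\theta>2^{\aleph_0}$ and $E$ is non-principal. By Lemma \ref{square}, $\square(\theta)$ fails. Hence $\theta$ is weakly compact in $L$, by \cite{Je} and \cite[(1.10)]{To}.
\end{proof}

\end{document}
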